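\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the reduced web basis theorem for $\gl(1|1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enugandla \cite{En} proved that webs without bigons, squares or zippers form bases of the homomorphism spaces between tensor products of exterior powers of the defining representation of $\gl(1|1)$. We give a short, self-contained proof. A homomorphism is determined by a distinguished set of its matrix entries, and on these entries the reduced webs form an invertible triangular matrix. The proof needs no square or zipper relation, no fullness theorem, no decomposition into irreducibles and no dimension count. The same triangularity gives the basis theorem for clasped webs.
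\end{abstract}

\maketitle

\section{Introduction}

\subsection{Webs for classical Lie algebras}
A web is a planar diagram encoding a homomorphism between tensor products of representations. In rank two, Kuperberg \cite{Ku} showed that the webs avoiding a short list of local configurations form a basis. For $\mathfrak{sl}_n$, Cautis, Kamnitzer and Morrison \cite{CKM} found all relations among webs by putting them in the form of ladders, and Elias \cite{El} constructed bases of double ladders.

\subsection{Webs for \texorpdfstring{$\gl(1|1)$}{gl(1|1)}}
Let $\g=\gl(1|1)$, and let $\mathrm{Fund}(\g)$ be the category of tensor products of exterior powers of $V=\C^{1|1}$. Benkart and Moon \cite{BM} identified $\mathrm{End}_\g(V^{\otimes k})$ with a planar rook algebra. Web calculi for the quantized category are due to Grant \cite{Gr} and Sartori \cite{Sa}, and were extended to $\gl(m|n)$ in \cite{QS,TVW}. Recently Enugandla \cite{En} found a basis in Kuperberg's style, consisting of the \emph{reduced} webs: those that avoid the configurations in Figure~\ref{fig:forbidden}.

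\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,thick]
\draw (0,0)--(0,.5) to[bend left=60] (0,1.5)--(0,2);
\draw (0,.5) to[bend right=60] (0,1.5);
\begin{scope}[xshift=2.5cm]
\draw (0,0)--(0,2) (1,0)--(1,2) (1,.4)--(0,.8) (0,1.2)--(1,1.6);
\end{scope}
\begin{scope}[xshift=6cm]
\draw (0,0)--(0,2) (2,0)--(2,2) (0,.6)--(1,1.3)--(2,.6) (1,1.3)--(1,2);
\end{scope}
\begin{scope}[xshift=9.5cm]
\draw (0,0)--(0,2) (2,0)--(2,2) (0,1.4)--(1,.7)--(2,1.4) (1,.7)--(1,0);
\end{scope}
\end{tikzpicture}
\caption{A bigon, a square and the two zippers. Edges point upwards and have arbitrary positive labels. The mirror image of a square is also a square.}
\label{fig:forbidden}
\end{figure}

\subsection{Main results}
The purpose of this paper is to give a simpler proof of that theorem.

\begin{thm}[{\cite[Theorems 1.1 and 4.3]{En}}]\label{thm:intro}
In every morphism space of $\mathrm{Fund}(\g)$, the invariants of the reduced webs form a basis.
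\end{thm}

The proof in \cite{En} shows that reduced webs span, using the fullness of the web functor, relations for squares and zippers, and a terminating reduction algorithm. It computes the dimension by decomposing into irreducibles. It then counts reduced webs, by proving that they are forests and constructing a bijection from rightmost maximal flows.

Our proof has three steps, all organized around one set $I$ of pairs of subsets.
\begin{enumerate}
\item A homomorphism is determined by its matrix entries between monomials whose last factor is a highest weight vector. These entries are indexed by $I$ (Lemma~\ref{lem:coordinates}).
\item Reduced webs are ladders of a simple shape, also indexed by $I$. This is seen by adding one vertex at a time (Proposition~\ref{prop:standard}).
\item The resulting $I\times I$ matrix is triangular with nonzero diagonal (Lemma~\ref{lem:triangular}).
\end{enumerate}
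Spanning and independence then follow together. The only input is the action of $\g$, a merge and a split on monomials. The third step also gives the clasped theorem of \cite{En}. We do not rederive the explicit square and zipper relations, or the presentation of $\mathrm{Fund}(\g)$ that \cite{En} deduces from them.

Several ingredients have precedents. Our ladders are the webs $\Psi_{\ua,\ub}(A,B)$ of \cite[Section 4.2]{En}, and \cite[Remark 4.8]{En} states, without details, that their independence follows from a leading term argument. Lemma~\ref{lem:triangular} is an argument of that kind. The factorization it uses is in the spirit of the double ladders of \cite{El}. Indexing by pairs of subsets, singling out one tensor factor, and looking first at terms of maximal rank all occur in \cite{BM} for $V^{\otimes k}$. The main savings come from steps (1) and (2), which replace the dimension formula, the acyclicity theorem and the flow bijection.

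\subsection{Outline}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:coordinates} carries out step (1), and Section~\ref{sec:basis} carries out steps (2) and (3). Section~\ref{sec:clasped} treats clasped webs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The ground field is $\C$. We write $[n]=\{1,\dots,n\}$, and $\sigma(S)$ for the sum of the elements of $S\subset[n]$. Throughout, $\ua=(a_1,\dots,a_k)$ and $\ub=(b_1,\dots,b_\ell)$ are tuples of positive integers, with sums $|\ua|$ and $|\ub|$. We assume $k,\ell\ge1$, since the theorem is trivial for an empty tuple.

\subsection{Lie superalgebra \texorpdfstring{$\gl(1|1)$}{gl(1|1)} and exterior powers}
Let $V=\C x\oplus\C y$, with $x$ even and $y$ odd. Then $\g$ is spanned by the projections $h_1,h_2$ onto $\C x,\C y$ and the odd maps $e,f$ given by $ey=x$, $fx=y$ and $ex=fy=0$. It acts on tensor products by the Leibniz rule with Koszul signs.

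The algebra $\ext^\bullet V$ is generated by $x,y$ subject to $x^2=0$ and $yx=-xy$. For $n\ge1$, the module $\ext^nV$ has basis $X_n=xy^{n-1}$, $Y_n=y^n$, with
\[
eY_n=nX_n,\qquad fX_n=Y_n,\qquad eX_n=fY_n=0 .
\]
Put $V^{\ua}=\ext^{a_1}V\otimes\dots\otimes\ext^{a_k}V$. It has a basis of \emph{monomials} $\m_S$, for $S\subset[k]$, where the $i$th factor of $\m_S$ is $X_{a_i}$ if $i\in S$ and $Y_{a_i}$ otherwise. We call $|S|$ the \emph{degree} of $\m_S$. Then
\begin{equation}\label{eq:action}
h_1\m_S=|S|\,\m_S,\qquad
e\,\m_S=\sum_{i\notin S}\pm a_i\,\m_{S\cup\{i\}},\qquad
f\,\m_S=\sum_{i\in S}\pm\,\m_{S\setminus\{i\}}.
\end{equation}
In any such tensor product, $\Omega$ denotes the monomial $X\otimes\dots\otimes X$ of top degree.

\subsection{The diagrammatic web category}
A \emph{web} from $\ua$ to $\ub$ is a planar diagram with bottom boundary $\ua$ and top boundary $\ub$, obtained by stacking trivalent \emph{merges} $(s,t)\to(s+t)$ and \emph{splits} $(s+t)\to(s,t)$, with $s,t\ge1$. We identify diagrams related by an isotopy that keeps all edges pointing upwards, or by \emph{reassociation}, that is, associativity of merges and coassociativity of splits. (In \cite{En}, such a class is drawn with multivalent vertices.)

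The \emph{invariant} $[W]\in\Hom_\g(V^{\ua},V^{\ub})$ of a web $W$ is obtained by reading merges and splits as the product and coproduct of $\ext^\bullet V$. Explicitly \cite{Gr,En}, a merge acts by
\begin{equation}\label{eq:merge}
\begin{aligned}
Y_s\otimes Y_t&\mapsto Y_{s+t},& X_s\otimes Y_t&\mapsto X_{s+t},\\
X_s\otimes X_t&\mapsto 0,& Y_s\otimes X_t&\mapsto(-1)^sX_{s+t},
\end{aligned}
\end{equation}
and a split acts by
\begin{equation}\label{eq:split}
\begin{aligned}
Y_{s+t}&\mapsto\tbinom{s+t}{s}\,Y_s\otimes Y_t,\\
X_{s+t}&\mapsto\tbinom{s+t-1}{t}\,X_s\otimes Y_t+(-1)^s\tbinom{s+t-1}{s}\,Y_s\otimes X_t .
\end{aligned}
\end{equation}
All three binomial coefficients are nonzero.

The element $h_1+h_2$ acts on $V^{\ua}$ as the scalar $|\ua|$. So if $|\ua|\ne|\ub|$, there are no webs and no nonzero homomorphisms. From now on $|\ua|=|\ub|$.

\section{Coordinates on homomorphism spaces}\label{sec:coordinates}

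For a linear map $\varphi\colon V^{\ua}\to V^{\ub}$, let $\varphi_{S,T}$ be the coefficient of $\m_T$ in $\varphi(\m_S)$. Define
\[
I=\{(A,B):\ k\in A\subset[k],\quad \ell\in B\subset[\ell],\quad |A|=|B|\}.
\]

\begin{lemma}\label{lem:coordinates}
The map $\Hom_\g(V^{\ua},V^{\ub})\to\C^I$, $\varphi\mapsto(\varphi_{A,B})_{(A,B)\in I}$, is injective.
\end{lemma}

\begin{proof}
Let $P\subset V^{\ua}$ be spanned by the $\m_S$ with $k\in S$, and let $Q\subset V^{\ub}$ be spanned by the $\m_T$ with $\ell\notin T$. Suppose that $\varphi$ is in the kernel. Since $\varphi$ commutes with $h_1$, it preserves degree, so $\varphi(P)\subset Q$. As $eP\subset P$, we also have $e\varphi(P)\subset Q$. But $e\,\m_T\equiv\pm b_\ell\,\m_{T\cup\{\ell\}}$ modulo $Q$ for $\ell\notin T$, so no nonzero vector of $Q$ is sent into $Q$ by $e$. Hence $\varphi(P)=0$.

Finally, $f\,\m_{S\cup\{k\}}\equiv\pm\m_S$ modulo $P$ for $k\notin S$. Thus $V^{\ua}=P+fP$, and $\varphi=0$.
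\end{proof}

\section{The reduced web basis}\label{sec:basis}

\subsection{Forbidden configurations and reduced webs}

\begin{definition}[{\cite[Definition 4.2]{En}}]
A web is \emph{reduced} if none of its diagrams meets a rectangle in a bigon, a square or a zipper (Figure~\ref{fig:forbidden}).
\end{definition}

Here is the precise form of Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:basis}
As $W$ runs over the reduced webs from $\ua$ to $\ub$, the invariants $[W]$ form a basis of $\Hom_\g(V^{\ua},V^{\ub})$.
\end{thm}

\subsection{Combinatorics of reduced webs}
Call an edge a \emph{rung} if it runs from a split up to a merge, and a \emph{leg} if it ends on the boundary. Cutting all rungs breaks a web into pieces, which we call \emph{nodes}. A node is a tree of merges feeding into a tree of splits. Either tree may be trivial; a bare strand is a node with one bottom leg and one top leg. Reassociation preserves rungs and nodes, and lets us bracket the inputs and the outputs of each node as we please.

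\begin{definition}
A web is \emph{standard} if its nodes can be drawn side by side so that
\begin{itemize}
\item every node has at least one bottom leg and at least one top leg, and
\item rungs join only neighboring nodes, with at most one rung between any two.
\end{itemize}
\end{definition}

So in a standard web the inputs of a node are one or more legs, possibly flanked by a rung on either side, and the same holds for its outputs. See Figure~\ref{fig:standard}.

A subset $A\subset[k]$ containing $k$ cuts $[k]$ into intervals whose largest elements are the elements of $A$. We call these intervals the \emph{blocks} of $A$.

\begin{lemma}\label{lem:param}
For each $(A,B)\in I$ there is exactly one standard web $W_{A,B}$ whose $i$th node has the $i$th blocks of $A$ and $B$ as its bottom and top legs. Every standard web arises from exactly one $(A,B)\in I$.
\end{lemma}

\begin{proof}
Let $d_i$ be the total label of the first $i$ blocks of $A$ minus that of the first $i$ blocks of $B$. The labels balance at every node exactly when nodes $i$ and $i+1$ are joined by a rung with label $|d_i|$, pointing right if $d_i>0$, pointing left if $d_i<0$, and absent if $d_i=0$. Placing each node higher or lower than the previous one makes all rungs point upwards. Conversely, a standard web determines $A$ and $B$ as the sets of rightmost legs of its nodes.
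\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,thick,font=\scriptsize]
\draw (0,0)--(.5,.9)--(1,0) (2,0)--(2,1.5) (3,0)--(3.5,2.1)--(4,0);
\draw (.5,.9)--(.5,3) (1.6,3)--(2,1.5)--(2.4,3) (3.5,2.1)--(3.5,3);
\draw[blue] (.5,.9)--node[above]{$1$}(2,1.5)--node[above]{$1$}(3.5,2.1);
\fill (.5,.9) circle(3pt) (2,1.5) circle(3pt) (3.5,2.1) circle(3pt);
\foreach \p/\q in {0/1,1/2,2/2,3/1,4/1} \node[below] at (\p,0) {$\q$};
\foreach \p/\q in {.5/2,1.6/1,2.4/1,3.5/3} \node[above] at (\p,3) {$\q$};
\node at (5.25,1.5) {\normalsize$=$};
\begin{scope}[xshift=6.5cm]
\draw (0,0)--(.5,.5)--(1,0) (2,0)--(2,2.5) (3,0)--(3.5,.5)--(4,0);
\draw (.5,.5)--(.5,3) (3.5,.5)--(3.5,3) (1.6,3)--(2,2.5)--(2.4,3);
\draw[blue] (.5,1)--(2,1.35) (2,1.65)--(3.5,2);
\draw[thin,dashed] (-.2,.75)--(4.2,.75) (-.2,2.25)--(4.2,2.25);
\node at (4.7,.35) {$M$}; \node at (4.7,1.5) {$R$}; \node at (4.7,2.65) {$D$};
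\end{scope}
\end{tikzpicture}
\caption{The standard web with $A=\{2,3,5\}$ and $B=\{1,3,4\}$, drawn with nodes as dots (left) and as a ladder (right). Rungs are blue.}
\label{fig:standard}
\end{figure}

\begin{proposition}\label{prop:standard}
A web is reduced if and only if it is standard.
\end{proposition}

\begin{proof}
Each forbidden configuration contains two rungs that are adjacent inputs, or adjacent outputs, of one node. In a standard web two such rungs would be separated by a leg. So standard webs are reduced.

For the converse, we use induction on the number of trivalent vertices of a reduced web $W$. If there are none, then $W$ is standard. Otherwise $W$ is obtained by placing one vertex $z$ on top of a web $W'$. This web is reduced, hence standard. If $z$ is a split, it only replaces one top leg of a node by two, so $W$ is standard.

Let $z$ be a merge. Its left and right inputs $p,q$ are top legs of nodes $u,v$ of $W'$, which are equal or neighbors. We show that $W$ is standard or contains a forbidden configuration (see Figure~\ref{fig:cases}).

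\begin{enumerate}
\item \emph{Suppose $u=v$.} Bracket $p$ with $q$. Then $z$ closes a bigon.

\item \emph{Suppose a rung $\rho$ joins $u$ and $v$}, by symmetry from $v$ to $u$. Then $\rho,q$ are adjacent outputs of $v$, which we bracket together. Also $\rho$ is the rightmost input of $u$, and $p$ is its rightmost output. If $p$ is the only output of $u$, we can reassociate to merge $\rho$ with $q$, which gives a bigon. Otherwise, let $\rho$ enter the last merge of $u$ and let $p$ leave its first split. Then $z$ closes a square.

\item \emph{Suppose $u\ne v$ and no rung joins them.} Then $p$ is the rightmost output of $u$, and $q$ is the leftmost output of $v$.
\begin{enumerate}
\item If both $u$ and $v$ have further outputs, then $z$ and the splits that produce $p$ and $q$ form a zipper.
\item If neither does, then $u$, $v$ and $z$ fuse into one node, and $W$ is standard.
\item Otherwise, by symmetry, only $v$ has further outputs. Then $z$ becomes part of $u$, and $q$ becomes a rung from $v$ to $u$. So $W$ is standard if $v$ has another top leg. If it does not, the outputs of $v$ are exactly $q$ and a rung to the next node $w$ on the right. The split of $v$ and the two merges that it feeds then form a zipper.
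\end{enumerate}
\end{enumerate}

Each configuration found above is cut out by a rectangle. Indeed, the nodes to its left are attached by at most one rung, so they can be slid above or below it as a whole. The same holds for the nodes to its right, and the unused vertices of $u,v,w$ can likewise be slid above or below it. Since $W$ is reduced, it is therefore standard.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,thick,font=\scriptsize]
\draw (0,0)--(0,1)--node[left]{$p$}(.7,1.9)--node[right]{$q$}(1.4,.5)--(1.4,0);
\draw (.7,1.9)--(.7,2.4);
\draw[dashed] (0,1)--(-.6,2.4);
\draw[blue] (1.4,.5)--node[below]{$\rho$}(0,1);
\fill (0,1) circle(3pt) (1.4,.5) circle(3pt);
\node[left] at (0,1) {$u$}; \node[right] at (1.4,.5) {$v$};
\node[right] at (.7,2) {$z$}; \node at (.7,-.5) {(2)};
\begin{scope}[xshift=4.2cm]
\draw (0,0)--(0,.8)--(.7,1.9)--(1.4,.8)--(1.4,0) (.7,1.9)--(.7,2.4);
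\draw (0,.8)--(-.5,2.4) (1.4,.8)--(1.9,2.4);
\fill (0,.8) circle(3pt) (1.4,.8) circle(3pt);
\node[left] at (0,.8) {$u$}; \node[right] at (1.4,.8) {$v$};
\node[right] at (.7,2) {$z$}; \node at (.7,-.5) {(3a)};
\end{scope}
\begin{scope}[xshift=8.2cm]
\draw (0,0)--(0,.8)--(.7,1.9)--(1.4,.8)--(1.4,0) (.7,1.9)--(.7,2.4);
\draw (2.4,0)--(2.4,2.4);
\draw[blue] (1.4,.8)--(2.4,1.7);
\fill (0,.8) circle(3pt) (1.4,.8) circle(3pt) (2.4,1.7) circle(3pt);
\node[left] at (0,.8) {$u$}; \node[left] at (1.4,.7) {$v$};
\node[right] at (2.4,1.7) {$w$};
\node[right] at (.7,2) {$z$}; \node at (1.2,-.5) {(3c)};
\end{scope}
\end{tikzpicture}
\caption{Forbidden configurations in the proof of Proposition~\ref{prop:standard}. In (2), we get a square if the dashed output is present and a bigon if it is not.}
\label{fig:cases}
\end{figure}

\subsection{Triangularity}
Partially order the pairs $(S,T)$, with $S\subset[k]$, $T\subset[\ell]$ and $|S|=|T|$, by setting $(S,T)\prec(S',T')$ if
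\[
|S|<|S'|,\qquad\text{or}\qquad |S|=|S'|\ \text{ and }\ \sigma(S)+\sigma(T)<\sigma(S')+\sigma(T').
\]

\begin{lemma}\label{lem:triangular}
Let $(A,B)\in I$ and $|S|=|T|$. The entry $[W_{A,B}]_{S,T}$ is nonzero if $(S,T)=(A,B)$, and it is zero unless $(S,T)\preceq(A,B)$.
\end{lemma}

\begin{proof}
We may assume $|S|\ge|A|$. Bracket together the bottom legs of each node, and likewise the top legs. This gives $[W_{A,B}]=D\circ R\circ M$, as in Figure~\ref{fig:standard}. Here $M$ merges each block of $A$ into one strand, $R$ is a ladder with $|A|$ uprights, and $D$ splits each strand into a block of $B$.

By \eqref{eq:merge}, $M\m_S=0$ if $S$ meets some block of $A$ twice. Otherwise $S$ meets each block exactly once, because $|S|\ge|A|$, and $M\m_S=\pm\Omega$.

Each rung of $R$ is a split followed by a merge on two adjacent uprights. Applied to $X\otimes X$, the split produces two terms by \eqref{eq:split}. The merge kills the term with $X$ on the rung, and sends the other to a nonzero multiple of $X\otimes X$. Hence $R\,\Omega$ is a nonzero multiple of $\Omega$.

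By \eqref{eq:split}, the monomials occurring in $D\,\Omega$ are exactly the $\m_T$ for which $T$ meets each block of $B$ once.

Thus the entry is nonzero precisely when $S$ picks one element from each block of $A$, and $T$ picks one from each block of $B$. Among these choices, $(A,B)$ is the one that always picks the largest element, so all the others are $\prec(A,B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
By Lemma~\ref{lem:param} and Proposition~\ref{prop:standard}, the reduced webs are the $W_{A,B}$ with $(A,B)\in I$. By Lemma~\ref{lem:triangular}, the $I\times I$ matrix with entries $[W_{A,B}]_{A',B'}$ is triangular with nonzero diagonal. So the injective map of Lemma~\ref{lem:coordinates} sends the $[W_{A,B}]$ to a basis of $\C^I$. It is therefore an isomorphism, and the $[W_{A,B}]$ form a basis.
\end{proof}

\begin{remark}
The fullness of the web functor and the dimension formula
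\[
\dim\Hom_\g(V^{\ua},V^{\ub})=|I|=\tbinom{k+\ell-2}{k-1}
\]
are now corollaries. Any homomorphism can be expanded in reduced webs by back substitution from its entries indexed by $I$.
\end{remark}

\section{Clasped webs}\label{sec:clasped}

\subsection{Clasps and non-convex webs}
Divide the bottom boundary and the top boundary into intervals, called \emph{clasps}. Consider the tensor product of the exterior powers in a single clasp. On it, $e^2=f^2=0$ and $ef+fe$ is a nonzero scalar. Hence $\Omega$ and $f\Omega$ span an irreducible submodule $L$, the \emph{Cartan component}.

Let $\Omega^*$ be the functional that extracts the coefficient of $\Omega$. By the same identities, the common kernel $K$ of $\Omega^*$ and $\Omega^*\circ e$ is a submodule complementary to $L$. Every submodule with no nonzero vector of top degree lies in $K$. In particular, $K$ is the only complement.

Tensoring the Cartan components gives direct summands $L^{\ua}\subset V^{\ua}$ and $L^{\ub}\subset V^{\ub}$. Restriction followed by projection defines a surjection
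\[
\pi\colon\Hom_\g(V^{\ua},V^{\ub})\longrightarrow\Hom_\g(L^{\ua},L^{\ub}).
\]
Following \cite{En}, a reduced web is \emph{non-convex} if no node has two legs in the same clasp. For $W_{A,B}$, this says that $A$ and $B$ contain every vertex of every clasp, except possibly the rightmost one.

\subsection{The clasped basis}

\begin{thm}[{\cite[Theorems 1.3 and 5.7]{En}}]
The map $\pi$ sends the invariants of the non-convex reduced webs to a basis of $\Hom_\g(L^{\ua},L^{\ub})$, and those of all other reduced webs to zero.
\end{thm}

\begin{proof}
A reduced web that is not non-convex can be drawn so that it begins with a merge inside a clasp, or ends with a split inside a clasp. Such a merge kills $\Omega$, and hence $L$. The image of such a split has no nonzero vector of top degree, and hence lies in $K$. In both cases $\pi$ kills the web. By Theorem~\ref{thm:basis}, the images of the non-convex webs therefore span.

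Suppose that $\pi(\varphi)=0$ for a nontrivial linear combination $\varphi$ of invariants of non-convex webs. Choose $(A,B)$ maximal for $\prec$ such that $[W_{A,B}]$ occurs in $\varphi$. Let $\xi\in L^{\ua}$ be the tensor product, over the bottom clasps, of $\Omega$ if the clasp lies in $A$ and of $f\Omega$ otherwise. Let $\lambda$ be the tensor product, over the top clasps, of $\Omega^*$ if the clasp lies in $B$ and of $\Omega^*\circ e$ otherwise. Then $\lambda$ factors through the projection onto $L^{\ub}$, so $\lambda(\varphi\xi)=0$.

By \eqref{eq:action}, $\xi$ is $\pm\m_A$ plus a combination of monomials $\m_S$ with $|S|=|A|$ and $\sigma(S)>\sigma(A)$. Likewise, $\lambda$ is nonzero on $\m_B$, and any other $\m_T$ on which it is nonzero has $|T|=|B|$ and $\sigma(T)>\sigma(B)$. So $\lambda(\varphi\xi)$ is a nonzero multiple of $\varphi_{A,B}$ plus a combination of entries $\varphi_{S,T}$ with $(S,T)\succ(A,B)$. By Lemma~\ref{lem:triangular} and maximality, the latter entries vanish and $\varphi_{A,B}\ne0$. This is a contradiction.
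\end{proof}

\section*{AI disclosure statement}
This paper was written by an AI system. The theorems are due to Enugandla; the contribution here is the proofs.

\end{document}
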